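\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Ex}{Example}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\X}{\mathcal X}

\title[Reductions of BKM systems via polynomial division]{Finite-dimensional reductions of BKM systems via division of polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
BKM systems are multicomponent integrable PDEs that include the Korteweg--de\,Vries, Camassa--Holm, Harry Dym and Kaup--Boussinesq equations. Bolsinov, Konyaev and Matveev showed how to construct their solutions from an integrable Hamiltonian system with any prescribed number of degrees of freedom.

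We give a short self-contained proof of this theorem, for all four types of BKM systems and all values of the parameters. The PDE comes from differentiating a single relation. The Hamiltonian system is read off from a congruence modulo the square of a polynomial. No separating coordinates are used, so colliding eigenvalues need no special treatment, and the commutativity of the integrals is proved along the way.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Which theorem are we proving?}

A BKM system \cite{nijapp4} is determined by a differentially non-degenerate Nijenhuis operator $L$ in dimension $n$, a polynomial $m(\mu)$ of degree $\le n$, and a parameter $\lambda\in\R\cup\{\infty\}$. The operator and the polynomial define a vector field $\zeta$. For instance, $\lambda=\infty$ and $\deg m<n$ give the system of type IV,
\begin{equation}\label{eq:IV}
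u_t=\tfrac12(\tr L)_{xxx}\,\zeta+\bigl(L+\tfrac12\tr L\cdot\Id\bigr)u_x ,
\end{equation}
which is the KdV equation when $n=1$.

Fix $N\ge1$ and a polynomial $c(\mu)=\mu^{2N+n}+c_1\mu^{2N+n-1}+\dots+c_{2N+n}$. To these data Bolsinov, Konyaev and Matveev \cite{BKM} attach a Hamiltonian $H$ on $T^*\R^N$, first integrals $F_\lambda$ with common zero level $\X$, and a monic polynomial $\rho(\mu,w)$ of degree $n$ depending on $w\in\R^N$. All of them are defined in Section~\ref{sec:2}. For type IV the result is as follows.

\begin{Theorem}[\cite{BKM}]\label{t0}
Let $\deg m<n$ and $c_1=0$. Suppose that $(w(t,x),p(t,x))\in\X$ moves by the Hamiltonian flow of $H$ in $x$ and by that of $F_\infty$ in $t$. Then the relation $\det(\mu\,\Id-L(u))=\rho(\mu,w)$ defines a solution $u(t,x)$ of \eqref{eq:IV}.
\end{Theorem}

This is a special case of Theorems \ref{t1} and \ref{t2} below, which together form the main result of \cite{BKM}. Our purpose is to prove both of them by a simpler argument.

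\subsection{Earlier work}

The only previous proof in this generality that we know of is the original one. The later papers \cite{KM24,QS} quote the theorem from \cite{BKM}. We compare the two proofs in Section~\ref{sec:5}.

Our tools are old. Proposition \ref{p:diff} is the classical computation with squared eigenfunctions of a Schr\"odinger operator; see \cite{GD,GH} for KdV and \cite{AF,MS,MP} for energy-dependent potentials. The corresponding Lax pairs for BKM systems are in \cite{KM25}. The description of a phase space by pairs of polynomials goes back to Jacobi and Mumford \cite{Mum}. Closest to our Section~\ref{sec:4} is the work of Vanhaecke \cite{Van}. He takes the coefficients of a remainder $\Psi(\mu,P(\mu))\bmod W(\mu)$ as Hamiltonians, and for polynomial $\Psi$ he proves that they commute and finds their vector fields. The residue pairing in Lemma \ref{l:res} is classical as well. Related descriptions of St\"ackel systems, by Lax matrices or by Frobenius algebras, are given in \cite{BD,SBM,BKM26}.

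What we contribute is a way of combining these tools that makes most of the original computations unnecessary. None of the results just listed is assumed in the proofs.

\subsection{Scheme of the proof}

As in \cite{BKM}, we pass through a \emph{reduced system} for a monic polynomial $W(\mu)$ of degree $N$. It consists of an ODE in $x$, the \emph{base equation}, and a quasilinear equation $W_t=BW_x-B_xW$.

Applying $\partial_t-B\partial_x$ to the base equation gives the BKM system. This proves Theorem~\ref{t1}.

For Theorem \ref{t2}, we write the base equation as
\[
WW_{xx}\equiv \tfrac12W_x^2+\frac cm \pmod{W^2}.
\]
Thus the right-hand side is divisible by $W$, and the quotient is congruent to $W_{xx}$ modulo $W$. The first condition defines $\X$. The second is Hamilton's equation for $H$, as we shall see by differentiating one contour integral.

\section{The construction and the statements of the theorems}\label{sec:2}

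All functions of $t$ and $x$ are smooth, and flows are considered wherever they are defined. We work over $\R$; the arguments apply equally to complex parameters and holomorphic solutions.

For a monic polynomial $A(\mu)$, congruences modulo $A$ are understood in the ring of rational functions of $\mu$ without poles at the complex roots of $A$. The denominator of such a function $\varphi$ is invertible modulo $A$. Hence $\varphi$ is congruent to exactly one polynomial of degree $<\deg A$, denoted by $\varphi\bmod A$.

\subsection{BKM systems}

Let $L$ be a Nijenhuis operator in dimension $n$ that is differentially non-degenerate. This means that the coefficients of
\[
\sigma=\sigma(\mu,u)=\det(\mu\,\Id-L)=\mu^n+u_1\mu^{n-1}+\dots+u_n
\]
can be used as local coordinates. In these coordinates $L$ is the companion matrix \cite[Theorem 4.4]{nij1}:\footnote{Here is the proof. The operator $A=L-\mu\,\Id$ is Nijenhuis, that is, $\mathcal L_{A\xi}A=A\,\mathcal L_\xi A$ for every vector field $\xi$. Multiplying by $A^{-1}$ and taking the trace gives $\dd\sigma(A\xi)=\sigma\,\dd\tr L(\xi)=-\sigma\,\dd u_1(\xi)$. Now compare the coefficients of the powers of $\mu$.}
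\begin{equation}\label{eq:L}
(Lv)_i=v_{i+1}-u_iv_1,\qquad i=1,\dots,n,\quad v_{n+1}=0.
\end{equation}
Let $m=m_n\mu^n+\dots+m_0$ be a non-zero polynomial, and define $\zeta$ by $\mathcal L_\zeta\sigma=m-m_n\sigma$. For $\lambda\in\R$, the BKM system of type I or II for the unknowns $u(t,x)$, $q(t,x)$ is
\begin{equation}\label{eq:BKM}
(L-\lambda\,\Id)u_t=q_{xxx}\,\zeta+q\,u_x,\qquad
m(\lambda)\bigl(qq_{xx}-\tfrac12q_x^2\bigr)+\sigma(\lambda,u)\,q^2=1 .
\end{equation}
We have multiplied the first equation of \cite{BKM} by $L-\lambda\,\Id$, so that it makes sense everywhere. For $\lambda=\infty$, the system of type III or IV is
\begin{equation}\label{eq:BKM3}
u_t=q_{xxx}\,\zeta+(L+q\,\Id)u_x,\qquad 2q+m_nq_{xx}=\tr L .
\end{equation}
Types II and IV are the cases $m(\lambda)=0$ and $m_n=0$.

\subsection{The reduced system}

For $w\in\R^N$, put
\[
W=W(\mu)=\mu^N+w_1\mu^{N-1}+\dots+w_N ,
\]
and let $M$ be the companion matrix of $W$, so that $(Mv)_i=v_{i+1}-w_iv_1$. Define
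\[
M_\lambda=W(\lambda)(M-\lambda\,\Id)^{-1}\quad(\lambda\in\R),\qquad M_\infty=M-\tr M\cdot\Id .
\]
The first expression is a polynomial in $\lambda$ and $w$, so it is defined everywhere.

Fix a monic polynomial $c=\mu^{2N+n}+c_1\mu^{2N+n-1}+\dots$ and set $f=c/m$. The construction takes place on the open set $\Omega\subset\R^N$ where $W$ and $m$ are coprime. For $w\in\Omega$ there is a unique monic polynomial $\rho=\rho(\mu,w)$ of degree $n$ such that
\begin{equation}\label{eq:rho}
\rho W^2=c+mQ\quad\text{for a polynomial $Q$ of degree $<2N$.}
\end{equation}
Indeed, $W^2$ divides $c+mQ$ exactly when $Q=-(f\bmod W^2)$, and $c+mQ$ is monic of degree $2N+n$. By Cramer's rule, $Q$ and $\rho$ depend smoothly on $w\in\Omega$.

The reduced system for $w(t,x)\in\Omega$ consists of the base equation, which is an identity in $\mu$, and a quasilinear equation:
\begin{subequations}\label{eq:red}
\begin{gather}
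m\bigl(WW_{xx}-\tfrac12W_x^2\bigr)+\rho W^2=c,\label{eq:base}\\
w_t=M_\lambda w_x .\label{eq:quasi}
\end{gather}
\end{subequations}

\begin{Theorem}\label{t1}
Let $w(t,x)$ be a solution of \eqref{eq:red}.
\begin{itemize}
\item[\rm(a)] If $\lambda\in\R$ and $c(\lambda)=a^2\ne0$, then a solution of \eqref{eq:BKM} is given by
\[
\sigma(\mu,u(t,x))=\rho\bigl(\mu,w(t/a,x)\bigr),\qquad q(t,x)=\tfrac1a\,W(\lambda)\big|_{w=w(t/a,\,x)} .
\]
\item[\rm(b)] If $\lambda=\infty$, then a solution of \eqref{eq:BKM3} is given by
\[
\sigma(\mu,u(t,x))=\rho\bigl(\mu,w(t,x-\tfrac{c_1}2t)\bigr),\qquad q(t,x)=w_1(t,x-\tfrac{c_1}2t)-\tfrac{c_1}2 .
\]
\end{itemize}
\end{Theorem}

\subsection{The Hamiltonian system}

Let $g_0$ be the metric whose inverse matrix is
\begin{equation}\label{eq:g}
g_0^{ij}=w_{i+j-N-1},\qquad\text{where $w_0=1$ and $w_k=0$ for $k<0$.}
\end{equation}
We identify $T^*\Omega$ with $T\Omega$ by $p=g_0P$. Define functions $U_i(w)$ by
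\[
f(M)=U_0M^{N-1}+U_1M^{N-2}+\dots+U_{N-1}\Id .
\]
Put $V_\lambda=U_0\lambda^{N-1}+\dots+U_{N-1}$ for $\lambda\in\R$, and $V_\infty=-U_1$ (with $U_1=0$ if $N=1$). Finally, set
\[
H=\tfrac12g_0(P,P)+U_0,\qquad F_\lambda=\tfrac12g_0(M_\lambda P,P)-V_\lambda ,
\]
\[
\X=\{(w,P)\in T\Omega\mid F_\lambda(w,P)=0\text{ for all }\lambda\in\R\}.
\]
The trajectories of $H$ are the solutions of $\nabla_{w_x}w_x+\operatorname{grad}U_0=0$. We denote Hamiltonian flows by $\Phi$.

\begin{Theorem}\label{t2}
The functions $H$ and $F_\lambda$, $\lambda\in\R\cup\{\infty\}$, Poisson commute, and the Hamiltonian system of $H$ is Liouville integrable. Moreover, the following statements hold.
\begin{itemize}
\item[\rm(i)] A curve $w(x)$ solves the base equation if and only if $(w,w_x)$ is a trajectory of $H$ lying on $\X$. Thus solutions are parametrised by the points of $\X$, which is an $N$-dimensional manifold wherever $W$ is coprime to $c$.

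If no root of $c$ remains a root of $W$ on a whole $x$-interval, then the base equation is equivalent to the first order system $F_\lambda(w,w_x)=0$, $\lambda\in\R$.
\item[\rm(ii)] The family of solutions of the base equation is invariant under \eqref{eq:quasi}: every member of it is the initial value $w(0,x)$ of a locally unique solution of \eqref{eq:red}.
\item[\rm(iii)] The solutions of \eqref{eq:red} on a rectangle around $(0,0)$ are exactly the $w$-components of the orbits $\Phi^x_H\circ\Phi^t_{F_\lambda}(z_0)$ with $z_0\in\X$.
\end{itemize}
\end{Theorem}

\begin{Remark}
These are Theorems 2.1 and 2.2 of \cite{BKM}, with three corrections to the arXiv text.
\begin{itemize}
\item That text has $at$ and $x+\frac{c_1}2t$ in place of $t/a$ and $x-\frac{c_1}2t$, and it omits the shift in $q$.
\item Its equation of motion contains $-\operatorname{grad}U_0$, whereas its Hamiltonian, which we keep, gives $+\operatorname{grad}U_0$.
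\item It words (i) both in terms of trajectories and in terms of the first order system. The former version holds without restriction. The latter needs a proviso.
\end{itemize}
The simplest example shows that these corrections are necessary.
\end{Remark}

\begin{Ex}[Travelling waves]
Let $n=N=1$ and $m=1$, and write $w=w_1$, $L=v$. Then $\zeta=-\partial_v$ and $U_0=c(-w)$. Also $\rho=\mu+c_1-2w$, so $v=2w-c_1$. The base equation is the pair
\[
\tfrac12w_x^2+c(-w)=0,\qquad w_{xx}=c'(-w)=-\frac{\dd U_0}{\dd w}.
\]
A constant $w$ for which $-w$ is a simple root of $c$ satisfies the first equation, which is $F_\lambda=0$, but not the second.

On solutions we have $w_{xxx}=(6w-2c_1)w_x$. Hence the KdV equation $v_t=-\frac12v_{xxx}+\frac32vv_x$, which is \eqref{eq:BKM3}, becomes $v_t=-\frac{c_1}2v_x$. Similarly, \eqref{eq:BKM} with $q=(\lambda+w)/a$ becomes $v_t=-v_x/a$. Since $M_\infty=0$ and $M_\lambda=-1$, this confirms the shift and the time scale in Theorem \ref{t1}.
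\end{Ex}

\section{Proof of Theorem \ref{t1}}\label{sec:3}

\subsection{Tangent vectors as polynomials}

Identify a tangent vector $v=(v_1,\dots,v_N)$ to $\Omega$ with the polynomial $v_1\mu^{N-1}+\dots+v_N$. Then $w_x$ becomes $W_x$, and $Mv$ becomes $\mu v-v_1W$. In other words, \emph{$M$ is multiplication by $\mu$ modulo $W$.}

By \eqref{eq:L}, $L$ is likewise multiplication by $\mu$ modulo $\sigma$, and $\zeta$ is the polynomial $m\bmod\sigma$. So the first equations of \eqref{eq:BKM} and \eqref{eq:BKM3} are, respectively,
\begin{align}
(\mu-\lambda)\sigma_t&\equiv m\,q_{xxx}+q\,\sigma_x \pmod\sigma,\label{eq:cong1}\\
\sigma_t&\equiv m\,q_{xxx}+(\mu+q)\sigma_x \pmod\sigma.\label{eq:cong2}
\end{align}

Next, put
\[
B=\frac{W(\lambda)}{\mu-\lambda},\quad K_\lambda=\frac{W(\lambda)-W}{\mu-\lambda}\quad(\lambda\in\R),
\qquad\quad B=K_\infty=\mu+w_1\quad(\lambda=\infty).
\]
Then $K=K_\lambda$ is a polynomial in $\mu$, and $M_\lambda=K(M)$ because $W(M)=0$. The polynomial $KW_x-K_xW$ equals $BW_x-B_xW$, and the latter expression shows that its degree is $<N$. It is therefore the remainder of $KW_x$ modulo $W$. Thus \eqref{eq:quasi} reads
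\begin{equation}\label{eq:Wt}
W_t=KW_x-K_xW=BW_x-B_xW .
\end{equation}

\subsection{The evolution of \texorpdfstring{$\rho$}{rho}}

\begin{Proposition}\label{p:diff}
Equations \eqref{eq:base} and \eqref{eq:Wt} imply
\begin{equation}\label{eq:rhot}
\rho_t=mB_{xxx}+2B_x\rho+B\rho_x .
\end{equation}
\end{Proposition}

\begin{proof}
Let $D=\partial_t-B\partial_x$. Equation \eqref{eq:Wt} and its first two $x$-derivatives say that
\[
DW=-B_xW,\qquad DW_x=-B_{xx}W,\qquad DW_{xx}=B_xW_{xx}-B_{xx}W_x-B_{xxx}W .
\]
By the Leibniz rule, $D\bigl(WW_{xx}-\tfrac12W_x^2\bigr)=-B_{xxx}W^2$. Applying $D$ to \eqref{eq:base} therefore gives $(-mB_{xxx}+D\rho-2B_x\rho)\,W^2=0$. Cancel the non-zero polynomial $W^2$.
\end{proof}

\subsection{End of the proof}

Let $\lambda\in\R$. Multiplying \eqref{eq:rhot} by $\mu-\lambda$ and reducing modulo $\rho$, we get
\[
(\mu-\lambda)\rho_t\equiv m\,W_{xxx}(\lambda)+W(\lambda)\rho_x\pmod\rho .
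\]
After division by $a$, this is \eqref{eq:cong1} for the functions in (a). The constraint in \eqref{eq:BKM} is the base equation at $\mu=\lambda$, divided by $a^2$.

Let $\lambda=\infty$. Then \eqref{eq:rhot} gives
\[
\rho_t\equiv m\,(w_1)_{xxx}+(\mu+w_1)\rho_x\pmod\rho .
\]
The substitution $x\mapsto x-\frac{c_1}2t$ adds $-\frac{c_1}2\rho_x$ to the time derivative, so the functions in (b) satisfy \eqref{eq:cong2}. The coefficient of $\mu^{2N+n-1}$ in the base equation gives $m_n(w_1)_{xx}+u_1+2w_1=c_1$. Since $u_1=-\tr L$, this is the constraint in \eqref{eq:BKM3}. \qed

\section{Proof of Theorem \ref{t2}}\label{sec:4}

\subsection{The metric and the integrals as residues}

A point of $T\Omega$ is now a pair of polynomials $(W,P)$ with $\deg P<N$. For a rational function $\varphi(\mu)$ without poles at the roots of $W$, put
\[
\langle\varphi\rangle=\frac1{2\pi\mathrm i}\oint\frac{\varphi}{W}\,\dd\mu ,
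\]
where the contour encloses the roots of $W$ and no poles of $\varphi$. This number depends only on $\varphi\bmod W$. Let $h_j=\mu^{j-1}+w_1\mu^{j-2}+\dots+w_{j-1}$.

\begin{Lemma}\label{l:res}
For $1\le j\le N$, the coefficient of $\mu^{N-j}$ in $\varphi\bmod W$ equals $\langle h_j\varphi\rangle$.
\end{Lemma}

\begin{proof}
It suffices to take $\varphi=\mu^{N-i}$ with $1\le i\le N$, and we may then integrate over a large circle. Since $\mu^{N-j+1}h_j=W+O(\mu^{N-j})$, we have $h_j\varphi/W=\mu^{j-i-1}+O(\mu^{-2})$. The integral is $\delta_{ij}$.
\end{proof}

So the bilinear form $\langle vv'\rangle$ on tangent vectors is non-degenerate, and $h_1,\dots,h_N$ is the basis dual to the coordinate basis $\mu^{N-1},\dots,1$. The coefficients of $h_j$ form the $j$th column of the matrix \eqref{eq:g}. Hence
\[
g_0(v,v')=\langle vv'\rangle .
\]
Since $f(M)$ is multiplication by $f$, we have $f\bmod W=U_0\mu^{N-1}+\dots+U_{N-1}$. Also $h_1=1$, $K_\lambda=-\sum_{j=1}^N\lambda^{N-j}h_j$ and $K_\infty=h_2$. The lemma therefore gives $\langle f\rangle=U_0$ and $\langle K_\lambda f\rangle=-V_\lambda$, also for $\lambda=\infty$. Put
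\[
G=\tfrac12P^2+f,\qquad R=G\bmod W=R_1\mu^{N-1}+\dots+R_N .
\]
Then $R_j=\langle h_jG\rangle$ and
\begin{equation}\label{eq:HF}
H=\langle G\rangle=R_1,\qquad F_\lambda=\langle K_\lambda G\rangle=-R(\lambda),\qquad F_\infty=\langle K_\infty G\rangle=R_2 .
\end{equation}
(For $N=1$ we have $K_\infty=W$, and $R_2$ is read as $0$.) In particular,
\[
(W,P)\in\X\quad\Longleftrightarrow\quad S:=G/W\ \text{has no poles at the roots of $W$.}
\]

\subsection{Hamiltonian vector fields on \texorpdfstring{$\X$}{X}}

\begin{Proposition}\label{p:ham}
Let $K$ be a polynomial in $\mu$ whose coefficients are smooth functions of $w$. At the points of $\X$, the Hamiltonian vector field of $\langle KG\rangle$ is
\[
\dot W=KP\bmod W,\qquad \dot P=KS\bmod W .
\]
\end{Proposition}

\begin{proof}
The contour can be kept fixed for nearby $w$, so we may differentiate under the integral sign, with $\mu$ fixed. The Liouville form is $\sum p_i\,\dd w_i=\langle P\,\dd W\rangle$. As $\dd W/W$ is closed, the symplectic form is
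\[
\omega=\sum\dd p_i\wedge\dd w_i=\langle\dd P\wedge\dd W\rangle .
\]
On $\X$ we have $G=WS$, so $\langle G\,\dd K\rangle=0$ and
\begin{equation}\label{eq:dF}
\dd\langle KG\rangle=\langle KP\,\dd P-KS\,\dd W\rangle .
\end{equation}
The last term comes from differentiating the denominator $W$. The right-hand side equals $\omega(\,\cdot\,,\xi)$ for the vector $\xi=(\dot W,\dot P)$ in the statement, which is the definition of the Hamiltonian vector field.
\end{proof}

\begin{Corollary}\label{c:comm}
The functions $R_1,\dots,R_N$ Poisson commute on $T\Omega$. Their differentials are independent wherever $P$ is coprime to $W$.
\end{Corollary}

\begin{proof}
At a point of $\X$, by \eqref{eq:dF}, the derivative of $R_i$ along the Hamiltonian vector field of $R_j$ is
\[
\langle h_iP\cdot h_jS-h_iS\cdot h_jP\rangle=0 .
\]
Now let $z_0$ be any point, and let $r(\mu)$ be the value of the polynomial $R$ at $z_0$. Replace $c$ by $c-mr$. This replaces $R$ by $R-r$, so it does not change the brackets, and it puts $z_0$ on the new zero level.\footnote{The same shift of $c$ is used in the algorithm of \cite[Section 2]{BKM} to adjust initial data.} Hence the brackets vanish at $z_0$.

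Finally, the derivative of $R$ with respect to $P$ is multiplication by $P$ modulo $W$. It is invertible when $P$ is coprime to $W$.
\end{proof}

Together with \eqref{eq:HF}, this proves the first sentence of the theorem. In particular, the flows of $H$ and $F_\lambda$ commute and preserve $\X$.

\subsection{End of the proof}

(i) Put $P=W_x$. By \eqref{eq:rho}, the base equation says that $WP_x-\frac12P^2=f\bmod W^2$. The left-hand side has degree $<2N$, so this is equivalent to $WP_x\equiv G\pmod{W^2}$, that is, to
\begin{equation}\label{eq:split}
(W,P)\in\X\qquad\text{and}\qquad P_x\equiv S\pmod W .
\end{equation}
By Proposition \ref{p:ham} with $K=1$, the equations $W_x=P$ and $P_x=S\bmod W$ are Hamilton's equations for $H$ on $\X$. This proves the first assertion.

On $\X$ we have $P^2\equiv-2c/m\pmod W$. So $P$ is coprime to $W$ whenever $c$ is, and at such points $\X$ is an $N$-dimensional manifold by Corollary \ref{c:comm}.

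Suppose now only that $(W,W_x)\in\X$ for all $x$. Differentiating $G=WS$ gives
\[
P(P_x-S)\equiv0\pmod W .
\]
Hence \eqref{eq:split} holds wherever $W$ is coprime to $c$. Under the proviso in (i), this happens on a dense set of $x$, and the base equation follows everywhere by continuity.

\smallskip
(iii) By (i), a function $w(t,x)$ satisfies the base equation exactly when $(W,P)$, with $P=W_x$, lies on $\X$ and moves in $x$ by the flow of $H$. Assume this, and let $K=K_\lambda$. By Proposition \ref{p:ham}, motion in $t$ by the flow of $F_\lambda$ means that
\[
W_t=KP\bmod W,\qquad P_t=KS\bmod W .
\]
The first equation is \eqref{eq:quasi}. The second follows from it, because differentiating \eqref{eq:Wt} in $x$ and using \eqref{eq:split} gives
\[
P_t=KP_x-K_{xx}W\equiv KS\pmod W .
\]
Thus the solutions of \eqref{eq:red} are precisely the common solutions on $\X$ of the two commuting Hamiltonian systems. These are the orbits in (iii).

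\smallskip
(ii) A solution of the base equation lifts to a trajectory $z(x)\in\X$ of $H$. Since the flows commute and preserve $\X$, the map $\Phi^t_{F_\lambda}(z(x))$, defined near the line $t=0$, is a common solution of both systems on $\X$. It is the only one with this initial value, by uniqueness for ODEs. Its $w$-component is the required solution of \eqref{eq:red}. \qed

\smallskip
Theorem \ref{t0} follows from Theorem \ref{t2}(iii) and Theorem \ref{t1}(b) with $m_n=c_1=0$.

\section{Conclusion}\label{sec:5}

The proof rests on three short computations: Proposition \ref{p:diff}, Lemma \ref{l:res} and Proposition~\ref{p:ham}. They replace the following parts of the argument in \cite{BKM}.

\begin{itemize}
\item There, the evolution of $\rho$ is found by interpolation at the roots of $m$. These are first assumed to be simple and $n$ in number, the general case follows by continuity, and $\lambda=\infty$ requires separate propositions. Proposition \ref{p:diff} covers all $m$ and all $\lambda$ at once.

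\item There, the BKM system is converted into an equation for $\sigma$ by means of resolvent identities, the differentiated constraint and auxiliary coordinates. Working modulo $\sigma$ makes this conversion immediate.

\item There, the base equation is compared with the Hamiltonian system in the coordinates given by the eigenvalues $y_i$ of $M$. This requires the $y_i$ to be distinct and involves division by $\dd y_i/\dd x$. The congruence \eqref{eq:split} holds on all of $\Omega$, including the collisions of eigenvalues and the solutions with constant eigenvalues.

\item There, the commutativity of the integrals is imported from the theory of geodesically equivalent metrics and St\"ackel systems. Here it follows from the formula that gives the equations of motion.
\end{itemize}

The more general BKM systems of \cite{nijapp4}, built from block-diagonal operators $L$, have a rational function in place of the polynomial $\sigma$. They are not covered by \cite{BKM} or by this paper. Proposition \ref{p:diff} does not use the form of $\rho$, so it may be a useful starting point for them as well.

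\end{document}
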